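# Strong boundary noise collapses the attractor of the three-dimensional quasigeostrophic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duan and Schmalfuß studied the 3D quasigeostrophic equation with white-noise and time-periodic forcing on the ocean surface. Their main theorem asserts that a random attractor exists. We construct the attractor under weaker assumptions and prove that it has finite box-counting dimension. Our main result concerns horizontally homogeneous noise with at least two non-parallel wave vectors. For every viscosity, stratification and periodic force, the attractor is a single point once the noise is strong enough, and it attracts bounded sets exponentially and almost surely. Without noise its dimension can be arbitrarily large.

## 1. Introduction

### 1.1 The model

Let $O=\mathbb T^2\times(0,2\pi)$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$, with points $(\mathbf x,z)$ and $\mathbf x=(x,y)$. Let $F$ be smooth and positive on $[0,2\pi]$, and put
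$$\tilde\Delta=\partial_x^2+\partial_y^2+\partial_zF(z)\partial_z,\qquad J(\psi,u)=\nabla^\perp\psi\cdot\nabla_{\mathbf x}u,\qquad \nabla^\perp=(-\partial_y,\partial_x).$$
For $\nu,\beta>0$ and $\kappa\ge0$, the problem posed in [DS] is
$$\begin{gathered}u_t+J(\psi,u)+\beta\psi_x=\nu\tilde\Delta u,\qquad u=\tilde\Delta\psi,\\ u_z|_{z=0,2\pi}=0,\qquad \psi_z|_{z=0}=0,\qquad \psi_z|_{z=2\pi}=p(t)+\sqrt\kappa\,\dot W .\end{gathered}\tag{1}$$
Here $p\in L^\infty(\mathbb R;H^{1/2}(\mathbb T^2))$ is deterministic and 1-periodic, and $W=\sum_k\mathsf w_k(\mathbf x)W^k$ with independent two-sided Brownian motions $W^k$. The functions $p(t)$ and $\mathsf w_k$ have mean zero. We write $\theta_t$ for the Wiener shift and $\mathcal F_t$ for the completed σ-field of increments before time $t$.

Let $H$ be the mean-zero subspace of $L^2(O)$, with norm $\|\cdot\|$. Let $A=-\tilde\Delta$ with Neumann conditions, $G=-A^{-1}$, $V=H^1\cap H$ and $\|u\|_V=\|A^{1/2}u\|$. The eigenvalues of $A$ satisfy $\lambda_j\ge cj^{2/3}$. Put $\mu=\nu\lambda_1$, and let $\lambda_{\rm v}$ be the first positive Neumann eigenvalue of $-\partial_zF\partial_z$.

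Write $\bar u(z)$ for the horizontal mean of $u$, and let $H_0=\{u\in H:\bar u=0\}$. The closed balls about zero in $H$ and $H_0$ are $\mathbb B(R)$ and $\mathbb B_0(R)$.

Let $\mathcal L$ be the $\tilde\Delta$-harmonic lift of surface Neumann data. For $l\in\mathbb Z^2\setminus\{0\}$,
$$\mathcal Le^{il\cdot\mathbf x}=\phi_l(z)e^{il\cdot\mathbf x},\qquad (F\phi_l')'=|l|^2\phi_l,\quad\phi_l'(0)=0,\quad\phi_l'(2\pi)=1 .$$
The function $\phi_l$ is positive and increasing. Also $\phi_l\le C/|l|$, because
$$|l|\phi_l(2\pi)^2\le C\int(F\phi_l'^2+|l|^2\phi_l^2)\,dz=CF(2\pi)\phi_l(2\pi).$$
Set
$$h=\mathcal Lp\in L^\infty(\mathbb R;H^2),\quad \sigma_k=\nabla^\perp\mathcal L\mathsf w_k,\quad B_k=\sigma_k\cdot\nabla_{\mathbf x},\quad g_k=\beta\,\partial_x\mathcal L\mathsf w_k .$$
Since $\psi=Gu+h+\sqrt\kappa\,\mathcal L\dot W$, problem (1) reads
$$du+\nu Au\,dt=N(u)\,dt-\sqrt\kappa\sum_k(B_ku+g_k)\circ dW^k,\tag{2}$$
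where $N(u)=-J(Gu+h,u)-\beta\partial_x(Gu+h)$.

We use the Stratonovich interpretation, which preserves the transport of the potential vorticity $u+\beta y$. Precisely, (2) means the Itô equation in $V'$ with the extra drift $\frac\kappa2\sum_kB_k(B_ku+g_k)$.

Our standing assumption is

**(N)** $\ \sup_O\sum_k|\sigma_k|^2<\infty$.

The bound on $\phi_l$ gives $\|\sigma_k\|_\infty\le C\sum_l|\hat{\mathsf w}_k(l)|$. So (N) holds for every Wiener process in $H^s(\mathbb T^2)$ with $s>1$. It also holds for every horizontally homogeneous Wiener process in $L^2(\mathbb T^2)$, and hence under the following assumption.

**(H)** $\ W=\sum_lq_l\big(\cos(l\cdot\mathbf x)W^{l,1}+\sin(l\cdot\mathbf x)W^{l,2}\big)$, where $l$ runs over $(\mathbb Z^2\setminus\{0\})/\pm$, $\sum q_l^2<\infty$, and $q_lq_{l'}\neq0$ for some non-parallel $l,l'$.

### 1.2 Previous results

The main theorem of Duan and Schmalfuß [DS] asserts that (1) has a compact invariant attractor which grows subexponentially and attracts in probability. It takes $W$ in $H^{5/2}$ and $p=p_0(\mathbf x)\sin2\pi t$, and imposes an additional spectral condition on $F$. I know of no later result on the dimension or structure of this attractor.

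This description refers to the arXiv text of [DS]. That text removes the noise using a process in $L^2_{\rm loc}(0,\infty;H^2)$ whose normal derivative is $\dot W$. Such a process cannot exist for $W\ne0$, since by the trace theorem its normal derivative is locally square integrable in time. According to its abstract, the journal version addresses the low regularity of this process and concludes with well-posedness and existence of the attractor. We work directly with (2) and use no result from [DS].

The closest results for other equations are these.

- For the 2D quasigeostrophic equation, a one-point attractor is known when dissipation is large and noise is small [DKS].
- For linear equations, enhanced dissipation by transport noise is proved in [GY, LTZ, CHV].
- Dissipative effects of suitably chosen transport noise are known for the Navier–Stokes equations [L] and the two-layer quasigeostrophic model [CL].
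- Gess, Gvalani and Martini [GGM] use strong transport noise to obtain ergodicity for McKean–Vlasov equations.

In (2), the noise that mixes the fluid also injects enstrophy, at the rate $\kappa\sum\|g_k\|^2$ under (H). Increasing $\kappa$ therefore strengthens the forcing as well as the mixing.

### 1.3 New results

**Theorem 1 (finite-dimensional attractor).** Assume (N) and let $\kappa\ge0$. On a $\theta_1$-invariant set of full measure, (2) generates a flow of continuous maps $\varphi(t,s,\omega):H\to H$, $s\le t$, with $\varphi(t+1,s+1,\omega)=\varphi(t,s,\theta_1\omega)$. There are nonempty compact random sets $\mathcal A(t,\omega)\subset H_0$, with $\mathcal A(t+1,\omega)=\mathcal A(t,\theta_1\omega)$, such that:

1. $\varphi(t,s)\mathcal A(s)=\mathcal A(t)$, and $\sup_{\xi\in\mathcal A(t)}\|\xi\|$ grows subexponentially as $|t|\to\infty$.
2. $\operatorname{dist}(\varphi(t,s)D(s),\mathcal A(t))\to0$ as $s\to-\infty$, for every family of bounded sets $D(s)$ of subexponential growth.
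3. $\operatorname{dist}(\varphi(t,0)D,\mathcal A(t))\to0$ in probability as $t\to\infty$, for every bounded random set $D$.
4. The upper box-counting dimension of $\mathcal A(t)$ is at most a finite deterministic constant, uniformly for $t\in\mathbb R$ and for $\kappa$ in bounded sets.

Here dist is the Hausdorff semidistance.

**Theorem 2 (collapse).** Assume (H), and let $\nu,\beta,F,p$ be arbitrary. There are $\kappa_0,c>0$ such that for each $\kappa\ge\kappa_0$, almost surely,
$$\mathcal A(t)=\{a(t)\}\qquad\text{for all }t,$$
and for every $R>0$,
$$\limsup_{t\to\infty}\frac1t\log\sup_{\xi\in\mathbb B_0(R)}\|\varphi(t,0)\xi-a(t)\|\le-c\kappa,$$
$$\lim_{t\to\infty}\frac1t\log\sup_{\xi\in\mathbb B(R)}\|\varphi(t,0)\xi-a(t)\|=-\nu\lambda_{\rm v}.$$

Thus four fixed Fourier modes suffice at every viscosity. It follows that for $\kappa\ge\kappa_0$ the Markov chain $(u(n))_n$ has a unique invariant measure, the law of $a(0)$. It also follows that under (H) the dimension of the attractor is bounded **uniformly over all $\kappa\ge0$**.

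The collapse is caused by the noise:

**Theorem 3.** For every $F$ and every integer $n\ge2$ there are $\nu,\beta>0$ and a force $p=p_0\sin(nx+2\pi t)$, $p_0\in\mathbb R$, such that for $\kappa=0$ the attractor $\mathcal A(0)$ has Hausdorff dimension at least $n-1$.

Sections 2 and 3 prove Theorem 1. Section 4 proves a spectral gap for two-point correlations and uses it to improve the energy bound for the nonlinear equation. Section 5 deduces local stability. Section 6 shows that arbitrarily large balls contract with positive probability. Combining these two properties follows the strategy of Flandoli, Gess and Scheutzow [FGS]. Section 7 proves Theorem 3.

Unless stated otherwise, constants $c,C$ depend only on $\nu,\beta,F,p,(\mathsf w_k)$, and **not on $\kappa$**. Constants $C_\kappa$ may also depend on an upper bound for $\kappa$. We write
$$|w|_{s,t}^2=\sup_{[s,t]}\|w\|^2+\int_s^t\|w\|_V^2\,dr .$$

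## 2. The flow

### 2.1 The linear equation

By (N), the map $v\mapsto(B_kv)_k$ is bounded from $V$ to $\ell^2(H)$, and $\sum\|g_k\|^2<\infty$. Each $B_k$ is skew-symmetric and so extends to a map $H\to V'$. For $\gamma\in\{0,1\}$ consider
$$dw+\nu Aw\,dt=f\,dt-\sqrt\kappa\sum_k(B_kw+\gamma g_k)\circ dW^k,\qquad w(s)=\xi .\tag{3}$$
This equation is coercive, because the Itô correction cancels the quadratic variation of the transport term. By the variational theory [KR], for adapted data $\xi\in H$ and $f\in L^2_{\rm loc}V'$ it has a unique solution with paths in $C([s,\infty);H)\cap L^2_{\rm loc}V$. Moreover,
$$d\|w\|^2+2\nu\|w\|_V^2dt=\Big[2\langle f,w\rangle+\gamma\kappa\sum_k(B_kw+g_k,g_k)\Big]dt-2\gamma\sqrt\kappa\sum_k(w,g_k)\,dW^k.\tag{4}$$
For $\gamma=0$ the noise disappears from (4). This lets us solve (3) for all data at once, adapted or not.

**Lemma 4.** Almost surely there are, for all $s\in\mathbb R$, linear maps
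$$S_s:H\times L^2_{\rm loc}V'\to C([s,\infty);H)\cap L^2_{\rm loc}V$$
and paths $Z_s$ in the target space, with the following properties. Write $w=S_s(\xi,f)$ and $U(t,s)\xi=S_s(\xi,0)(t)$.

(i) $w(s)=\xi$ and $\frac d{dt}\|w\|^2+2\nu\|w\|_V^2=2\langle f,w\rangle$. Hence $\|U(t,s)\|\le1$ and
$$|w|_{s,t}\le C\big(\|\xi\|+\|f\|_{L^2(s,t;V')}\big).$$

(ii) For $r\ge s$ we have $w=S_r(w(r),f)$ and $Z_s=Z_r+U(\cdot,r)Z_s(r)$ on $[r,\infty)$.

(iii) For fixed $s$ and adapted data, $S_s(\xi,f)+\gamma Z_s$ is the solution of (3).

*Proof.* For dyadic rational $s$, solve (3) with $\gamma=0$ for all deterministic $(\xi,f)$ in a countable dense $\mathbb Q$-linear set. Outside one null set, the solutions are $\mathbb Q$-linear in the data and satisfy (i). They therefore extend continuously to all data. Let $Z_s$ solve (3) with $\gamma=1$, $\xi=0$, $f=0$. Approximating adapted data by simple data gives (iii). Uniqueness then gives (ii) for dyadic $s,r$.

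To reach other initial times, fix $\xi\in V$ and put $d(r,r')=\|U(r',r)\xi-\xi\|$ for dyadic $r\le r'$. Since $U$ is a contraction,
$$d(r,r'')\le d(r,r')+d(r',r''),\qquad d(r,r')^2\le2\big(\xi-U(r',r)\xi,\xi\big).$$
Test (3) with $\xi$ and use (i). The last pairing is then the sum of a term bounded by $C_{\kappa,\xi}(r'-r)^{1/2}$ and a martingale with quadratic variation at most $C_{\kappa,\xi}(r'-r)$. Hence $\mathbb E\,d(r,r')^8\le C_{\kappa,\xi}(r'-r)^2$.

Let $d_n$ be the maximum of $d$ over the dyadic intervals of generation $n$ in a fixed bounded interval. Then $\mathbb Ed_n=O(2^{-n/8})$, so $\sum d_n<\infty$ almost surely. By subadditivity, $d(r,r')\to0$ locally uniformly as $r'-r\to0$. By density, this holds almost surely for all $\xi\in H$ simultaneously.

Consequently the limit along dyadic $r$,
$$S_s(\xi,f)=\lim_{r\uparrow s}S_r(\xi,f1_{(s,\infty)}),$$
exists in every norm $|\cdot|_{s,t}$ and has initial value $\xi$. Put $Z_s=Z_r-U(\cdot,s)Z_r(s)$ for any dyadic $r\le s$. Properties (i)–(iii) pass to the limit. For (ii) at a non-dyadic $r$, also use the continuity of $w$. ∎

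The construction commutes with integer shifts on an invariant set of full measure. The restrictions of $S_s$ and $Z_s$ to $[s,t]$ depend only on the noise increments in $[s,t]$, and their laws are invariant under time translation. Testing (3) with functions of $z$ shows that $\bar Z_s=0$ and $\partial_t\bar w+\nu A\bar w=\bar f$.

**Lemma 5.** Let $0<\tau\le1$ and $U=U(s+\tau,s)$.

(a) $U$ is compact, and its $n$-th singular value is at most $C\tau^{-1/2}n^{-1/3}$. In particular $\|U^*U\|_{\rm HS}\le C/\tau$.

(b) $\mathbb E\exp\big(|Z_s|_{s,s+\tau}^2/(C_\kappa\tau)\big)\le2$.

*Proof.* (a) Suppose $\|U\xi\|\ge\varepsilon\|\xi\|$ on a subspace with orthonormal basis $\xi_1,\dots,\xi_n$. The same bound then holds for $U(r,s)$, $s\le r\le s+\tau$. The sum $\sum_i\|U(r,s)\xi_i\|_V^2$ does not depend on the orthonormal basis. Choosing a basis with orthogonal images shows that it is at least $\varepsilon^2(\lambda_1+\dots+\lambda_n)$. Lemma 4(i) now gives $n\ge c\tau\varepsilon^2n^{5/3}$. The min–max principle proves (a).

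(b) By (4) and Young's inequality,
$$\|Z_s(t)\|^2+\nu\int_s^t\|Z_s\|_V^2\le C_\kappa\tau+M_t,\qquad \langle M\rangle_t\le C_\kappa\tau\sup_{[s,s+\tau]}\|Z_s\|^2,$$
where $M$ is a continuous local martingale. Put $\alpha=1/(C_\kappa\tau)$ and $\zeta=\sup_t(\alpha M_t-\frac12\alpha^2\langle M\rangle_t)$. Then $\mathbb P(\zeta>r)\le e^{-r}$ and $M_t\le C_\kappa\tau\zeta+\frac12\sup\|Z_s\|^2$. After enlarging the constant, $|Z_s|^2_{s,s+\tau}\le C_\kappa\tau(1+\zeta)$, which gives (b). ∎

### 2.2 The nonlinear equation

Put $\|v\|_*=(\|v\|\,\|v\|_V)^{1/2}$. We have $H^1\subset L^6$ and $\|v\|_{L^3}\le C\|v\|_*$. Agmon's inequality and elliptic regularity give $\|\nabla Gu\|_\infty\le C\|u\|_*$. Therefore
$$\|J(\psi,v)\|_{V'}\le C\|\psi\|_{H^2}\|v\|_*,\qquad\|J(Gu,v)\|_{V'}\le C\|u\|_*\|v\|,\qquad\int_s^{s+\tau}\!\|v\|_*^2\le\tau^{1/2}|v|_{s,s+\tau}^2.\tag{5}$$
Also $\langle J(\psi,v),v\rangle=0$ and $(\partial_xGv,v)=0$.

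We solve (2) pathwise in the form
$$u=Z_s+S_s(\xi,N(u)).$$
On an interval of length $\tau\le1$, (5) gives
$$\|N(u)-N(u')\|_{L^2V'}\le C\tau^{1/4}(1+|u|+|u'|)\,|u-u'|,\qquad\|N(0)\|_{L^2V'}\le C\tau^{1/2}.\tag{6}$$
The contraction principle yields a unique local solution.

For $r\le s$ put $Z=Z_r$ and $w=u-Z$. Then
$$\langle N(u),w\rangle=-\langle J(Gw+GZ+h,Z),w\rangle-\beta(\partial_x(GZ+h),w).$$
By Lemma 4 and (5),
$$\frac d{dt}\|w\|^2+\nu\|w\|_V^2\le C\|Z\|_*^2\|w\|^2+C(1+\|Z\|^2)(1+\|Z\|_*^2).\tag{7}$$
So solutions are global. Define $\varphi(t,s)\xi=u(t)$.

Lemma 4(ii) gives the flow property. Picard iteration gives measurability and adaptedness, so by Lemma 4(iii), $u$ is the unique variational solution of (2). Since $N(u)$ has zero horizontal mean,
$$\bar u(t)=e^{-\nu A(t-s)}\bar u(s).\tag{8}$$

**Lemma 6.** Let $u$ and $u+v$ be solutions on $[s,s+\tau]$, with $\tau\le1$, and let $I=\int_s^{s+\tau}\|u\|_*^2$. Then
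$$\sup_{[s,s+\tau]}\|v\|\le e^{C_0I}\|v(s)\|.\tag{9}$$
If $I\le1$, then also
$$\|v(s+\tau)-U(s+\tau,s)v(s)\|\le C\Big(I^{1/2}+\tau^{1/4}(1+\|v(s)\|)\Big)\|v(s)\|.\tag{10}$$

*Proof.* We have $v=S_s(v(s),f)$ with
$$f=-J(Gu+Gv+h,v)-J(Gv,u)-\beta\partial_xGv.$$
Only the middle term contributes to $\langle f,v\rangle$. Thus
$$\frac d{dt}\|v\|^2+\nu\|v\|_V^2\le2C_0\|u\|_*^2\|v\|^2 .$$
This gives (9), and gives $|v|_{s,s+\tau}\le C\|v(s)\|$ when $I\le1$. By (5),
$$\|f\|_{L^2V'}\le C\big(I^{1/2}+\tau^{1/4}(1+|v|_{s,s+\tau})\big)|v|_{s,s+\tau}.$$
Apply Lemma 4(i) to $S_s(0,f)$ to obtain (10). ∎

## 3. Proof of Theorem 1

**Absorption.** Let $\delta$ be the reciprocal of an integer, $t_j=j\delta$, and
$$\zeta_j=1+\delta^{-1}|Z_{t_j}|^2_{t_j,t_{j+1}}.$$
The $\zeta_j$ are i.i.d., and $\int_{t_j}^{t_{j+1}}\|Z_{t_j}\|_*^2\le\delta^{3/2}\zeta_j$. Apply Gronwall's lemma to (7) with $Z=Z_{t_j}$, and use
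$$\|w+Z\|^2\le(1+\mu\delta/2)\|w\|^2+(1+2/(\mu\delta))\|Z\|^2.$$
For every solution and every $s\in[t_j,t_{j+1}]$ we obtain
$$\|u(t_{j+1})\|^2\le\alpha_j\|u(t_j)\|^2+\eta_j,\qquad|u|^2_{s,t_{j+1}}\le\eta_j(1+\|u(s)\|^2),\tag{11}$$
where, with $C$ independent of $\delta$,
$$\alpha_j=\exp(-\mu\delta/2+C\delta^{3/2}\zeta_j),\qquad\eta_j=C\zeta_j^3\exp(C\delta^{3/2}\zeta_j).$$

For small $\delta$, Lemma 5(b) and Jensen's inequality give
$$\mathbb E\alpha_j^5\le\exp(-5\mu\delta/2+C_\kappa\delta^{3/2})<1,\qquad\mathbb E\eta_j^5\le C_\kappa.$$
Fix such a $\delta$. For $n\in\mathbb Z$ define
$$R_n^2=1+\sum_{i<n/\delta}\eta_i\prod_{i<j<n/\delta}\alpha_j .$$
Then $R_n$ is $\mathcal F_n$-measurable, and $\mathbb ER_n^{10}\le C_\kappa$ by Minkowski's inequality.

Almost surely the backward products of the $\alpha_j$ decay exponentially, while $\log\eta_j=o(|j|)$. By (11), $\mathbb B(R_n)$ therefore absorbs at time $n$, in the pullback sense, every family of subexponential growth.

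Iterating the second inequality in (11) shows that solutions starting in $\mathbb B(R_n)$ at time $n$ satisfy
$$1+|u|_{n,n+1}\le M_n:=C_\kappa R_n\prod_{n\le t_j<n+1}(1+\eta_j)^{1/2}.$$
The sequence $(M_n)$ is stationary and ergodic, with $\mathbb EM_n^{10}\le C_\kappa$. In particular $M_n=o(|n|)$ almost surely.

**A covering estimate.** We use a squeezing argument of the kind applied to random attractors in [D]. Suppose all solutions starting in a set $D$ at time $s$ satisfy $1+|u|_{s,t}\le M$, where $0<t-s\le1$. Divide $[s,t]$ into $m\ge CM^4$ steps of length $\tau$. On each step $I\le\tau^{1/2}M^2$, so the right side of (10) is at most $\frac18\|v\|$, with $v$ the difference at the start of the step.

By Lemma 5(a), the operator $U$ for that step is within $1/8$ of a contraction of rank $q\le C\tau^{-3/2}$. A $q$-dimensional ball of radius $r$ can be covered by $17^q$ balls of radius $r/8$. So one step maps a set of diameter at most $r$ onto a union of $17^q$ sets, each of diameter at most $r/4+r/8+r/8=r/2$. After $m$ steps,
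$$\varphi(t,s)D\text{ is a union of at most }e^{Cm\tau^{-3/2}}\text{ sets of diameter at most }2^{-m}\operatorname{diam}D.\tag{12}$$
Letting $m\to\infty$ shows that $\varphi(t,s)$ maps bounded sets to relatively compact sets.

**The attractor.** We now have a continuous flow with a compact pullback absorbing family of subexponential growth. The standard existence theorem [CDF, FS] says that in this situation
$$\mathcal A(t)=\bigcap_{n\le t}\overline{\bigcup_{k\le n}\varphi(t,k)\mathbb B(R_k)}$$
is a nonempty compact random set with properties 1 and 2. By (8) and property 1, $\mathcal A(t)\subset H_0$.

By (9),
$$\sup_{0\le r\le1}\operatorname{dist}\big(\varphi(r,-n)\mathbb B(R),\mathcal A(r)\big)\le e^{C_0M_0^2}\operatorname{dist}\big(\varphi(0,-n)\mathbb B(R),\mathcal A(0)\big)\to0 .$$
Shifting by $\theta_n$ gives property 3 for balls, and hence for bounded random sets.

**Dimension.** Apply (12) on $[-i,-i+1]$ with $m=\lceil CM_{-i}^4\rceil$, for $i=n,\dots,1$. The set $\mathcal A(0)=\varphi(0,-n)\mathcal A(-n)$ is then covered by $\exp(C\sum_{i=1}^nM_{-i}^{10})$ sets of diameter at most $2^{1-n}M_{-n}$. This diameter is less than $e^{-n/2}$ for large $n$. The ergodic theorem gives
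$$\dim_B\mathcal A(0)\le2C\,\mathbb EM_0^{10}\le C_\kappa.$$
The same bound holds at all integer times. It holds at all other times because $\varphi(t,n)$ is Lipschitz on $\mathcal A(n)$. ∎

## 4. Two-point correlations

In Sections 4–6 we assume (H). Up to the factor $q_l\phi_l(z)$, the two fields with wave vector $l$ are $-\sin(l\cdot\mathbf x)\,l^\perp$ and $\cos(l\cdot\mathbf x)\,l^\perp$, where $l^\perp=(-l_2,l_1)$. In particular $B_kg_k=0$ for every $k$. Let $\sigma_1,\sigma_2$ and $\sigma_3,\sigma_4$ be the fields for the two non-parallel vectors $l$ and $l'$ in (H).

Identify $H_0\otimes H_0\subset L^2(O\times O)$ with the Hilbert–Schmidt operators on $H_0$. Put
$$\mathbb V=H^1(O\times O)\cap(H_0\otimes H_0),\qquad\mathbf B_k=B_k\otimes1+1\otimes B_k .$$

**Lemma 7 (spectral gap).** There is $c_*>0$ such that
$$\frac12\sum_{k=1}^4\|\mathbf B_k\Theta\|^2\ge c_*\|\Theta\|^2\qquad\text{for all }\Theta\in\mathbb V.$$

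A related lattice Poincaré inequality, for radially symmetric noise on a torus, is the basis of [LTZ]. Our proof uses the weight argument for the Margulis–Gabber–Galil expander, as in [HLW, §8].

*Proof.* At a point $(\mathbf x,z,\mathbf x',z')$, the derivatives in $\mathbf x'$ cancel in the combination
$$\cos(l\cdot\mathbf x')\,\mathbf B_1\Theta+\sin(l\cdot\mathbf x')\,\mathbf B_2\Theta=-q_l\phi_l(z)\sin\big(l\cdot(\mathbf x-\mathbf x')\big)\,l^\perp\!\cdot\nabla_{\mathbf x}\Theta .$$
The same holds for $l'$, and $\phi_l\ge\phi_l(0)>0$. Freeze $z,\mathbf x',z'$ and translate $\mathbf x$. It then suffices to prove, for mean-zero $f\in H^1(\mathbb T^2)$, that
$$\sum_{j\in\{l,l'\}}\|\sin(j\cdot\mathbf x)\,j^\perp\!\cdot\nabla f\|^2\ge\Big(1-\frac{\sqrt3}2\Big)\|f\|^2.\tag{13}$$

With normalized measure, the $j$-th term equals
$$\frac14\sum_{\mathbf k}(j^\perp\!\cdot\mathbf k)^2\,|\hat f(\mathbf k+2j)-\hat f(\mathbf k)|^2 .$$
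Let $T_j\mathbf k=\mathbf k+2(j^\perp\!\cdot\mathbf k)j$. On the lattice line $j^\perp\!\cdot\mathbf k=a$, this map is a composition of $|a|$ translations by $\pm2j$. By the triangle inequality in $\ell^2$ on each line, the $j$-th term is at least $\frac14\|\hat f\circ T_j-\hat f\|^2$. So (13) follows from
$$\sum_{\mathbf k\ne0}\ \sum_{T\in\{T_l^{\pm1},T_{l'}^{\pm1}\}}|\hat f(\mathbf k)|\,|\hat f(T\mathbf k)|\le2\sqrt3\,\|\hat f\|^2.\tag{14}$$

Use the coordinates $a=l^\perp\!\cdot\mathbf k$ and $b=l'^\perp\!\cdot\mathbf k$, and let $D=l'^\perp\!\cdot l\in\mathbb Z\setminus\{0\}$. The four images of $(a,b)$ are $(a,b\pm2Da)$ and $(a\pm2Db,b)$. Measure size by $|a|+|b|$.

- If $|a|$ and $|b|$ are distinct and nonzero, at least three images are strictly larger than $(a,b)$.
- Otherwise at least two are strictly larger and none is smaller.

Let $\varpi(\mathbf k,\mathbf k')$ be $3^{-1/2}$, $1$ or $3^{1/2}$ according as $\mathbf k'$ is larger than, equal in size to, or smaller than $\mathbf k$. In both cases $\sum_T\varpi(\mathbf k,T\mathbf k)\le2\sqrt3$. Summing the inequalities
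$$2|\hat f(\mathbf k)||\hat f(\mathbf k')|\le\varpi(\mathbf k,\mathbf k')|\hat f(\mathbf k)|^2+\varpi(\mathbf k',\mathbf k)|\hat f(\mathbf k')|^2$$
gives (14). ∎

Let $w$ be an $H_0$-valued solution of (3). Suppose that $\mathbb E\|w\|^4$ is locally bounded, $\mathbb E\|w\|_V^2\in L^1_{\rm loc}$ and $\mathbb E(\|f\|_{V'}\|w\|)\in L^2_{\rm loc}$. Then $\Theta=\mathbb E[w\otimes w]$ belongs to $L^2_{\rm loc}\mathbb V$.

Apply Itô's product rule to $(w,e)(w,e')$, for eigenfunctions $e,e'\in H_0$ of $A$. The products $e\otimes e'$ span a dense subspace of $\mathbb V$, so in $\mathbb V'$ we obtain
$$\partial_t\Theta+\nu(A\otimes1+1\otimes A)\Theta+\frac\kappa2\sum_k\mathbf B_k^*\mathbf B_k\Theta=\Sigma,\tag{15}$$
$$\Sigma=\mathbb E[f\otimes w+w\otimes f]+\gamma\kappa\sum_k\mathbb E[B_kw\otimes g_k+g_k\otimes B_kw+g_k\otimes g_k].$$
Moving $B_k$ onto the test function gives
$$\|\Sigma\|_{\mathbb V'}\le C\,\mathbb E\big[\|f\|_{V'}\|w\|+\gamma\kappa(1+\|w\|)\big].\tag{16}$$
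Thus $\partial_t\Theta\in L^2_{\rm loc}\mathbb V'$, and we may test (15) with $\Theta$. By Lemma 7,
$$\frac d{dt}\|\Theta\|^2+2c_*\kappa\|\Theta\|^2\le2\|\Sigma\|_{\mathbb V'}\|\Theta\|_{\mathbb V}.\tag{17}$$

Write $\|\cdot\|_0$ for the operator norm on $H_0$.

**Lemma 8 (linear decay).** For deterministic operators $K_1,K_2$ on $H_0$ with $K_i^*K_i$ Hilbert–Schmidt,
$$\mathbb E\|K_2U(t,0)K_1\|_0^2\le e^{-c_*\kappa t}\,\|K_1^*K_1\|_{\rm HS}\,\|K_2^*K_2\|_{\rm HS}.\tag{18}$$
Consequently $\mathbb E\|U(\tau,0)\|_0^2\le C\tau^{-2}e^{-c_*\kappa\tau/3}$ for $0<\tau\le1$.

*Proof.* Write $U=U(t,0)$. If $P\ge0$ has finite rank, then $\mathbb E[UPU^*]$ solves (15) with $\Sigma=0$. Hence
$$\|\mathbb E[UPU^*]\|_{\rm HS}\le e^{-c_*\kappa t}\|P\|_{\rm HS}.$$
By density this holds for $P=K_1K_1^*$. Now (18) follows from
$$\|K_2UK_1\|_{\rm HS}^2=(K_2^*K_2,\;UK_1K_1^*U^*)_{\rm HS}.$$
For the last claim, split $[0,\tau]$ into thirds. Condition on the two outer factors of $U(\tau,0)$ and use Lemma 5(a). ∎

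Now let $\kappa\ge1$ and $u(t)=\varphi(t,0)\xi$, with deterministic $\xi\in H_0$. Put $Y_t=1+\|u(t)\|^2/\kappa$. Since $B_kg_k=0$ and $\langle N(u),u\rangle=-\beta(h_x,u)$, equation (4) gives
$$dY+\frac\nu\kappa\|u\|_V^2\,dt\le C\,dt+dM,\qquad d\langle M\rangle\le CY\,dt .$$
Itô's formula for powers of $Y$, with localization, then gives
$$\mathbb EY_t^q\le e^{-\mu t/2}Y_0^q+C\quad(q=1,2,4),\qquad\mathbb E\Big(\int_0^1\|u\|_V^2\Big)^2\le C\kappa^2Y_0^2.\tag{19}$$

These estimates alone bound $\mathbb E\int_0^1\|u\|_*^2$ by a multiple of $\kappa$, which is the same order as the linear decay rate. The next lemma gains a power of $\kappa$.

**Lemma 9 (nonlinear gain).** $\displaystyle\mathbb E\int_0^1\|u\|_*^2\,dt\le C\kappa^{13/14}Y_0^2$.

*Proof.* Use (17) with $w=u$, $f=N(u)$ and $\gamma=1$. By (5), $\|N(u)\|_{V'}\le C(1+\|u\|)(1+\|u\|_V)$. So by (16),
$$\|\Sigma\|_{\mathbb V'}\le C\,\mathbb E\big[(\kappa+\|u\|^2)(1+\|u\|_V)\big].$$
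Also $\|\Theta\|_{\mathbb V}\le C\,\mathbb E[\|u\|\|u\|_V]$. Cauchy–Schwarz and (19) give
$$\|\Sigma\|_{L^2(0,1;\mathbb V')}\le C(\kappa Y_0)^{3/2},\qquad\|\Theta\|_{L^2(0,1;\mathbb V)}\le C\kappa Y_0 .$$
Since $\|\Theta(0)\|\le\kappa Y_0$, integrating (17) yields
$$\int_0^1\|\Theta\|^2\,dt\le C\kappa^{3/2}Y_0^{5/2}.$$

Let $e_j$ be the orthonormal eigenfunctions of $A$. For any $n$,
$$\mathbb E\|u\|^2\le\sum_{j\le n}(\Theta,e_j\otimes e_j)+\lambda_{n+1}^{-1}\mathbb E\|u\|_V^2\le n^{1/2}\|\Theta\|+Cn^{-2/3}\,\mathbb E\|u\|_V^2 .$$
Taking $n=\lceil\kappa^{3/14}\rceil$ gives $\mathbb E\int_0^1\|u\|^2\le C\kappa^{6/7}Y_0^{5/4}$. Combine this with $\mathbb E\int_0^1\|u\|_V^2\le C\kappa Y_0$ by Cauchy–Schwarz. ∎

## 5. Local stability

**Proposition 10.** There are $\kappa_0,c>0$ with the following property. For each $\kappa\ge\kappa_0$ there is a measurable function $r:H_0\times\Omega\to[0,1]$ such that
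$$\lim_{\varepsilon\to0}\ \sup_{\xi\in\mathbb B_0(R)}\mathbb P\big(r(\xi,\cdot)<\varepsilon\big)=0\qquad\text{for every }R,\tag{20}$$
and, whenever $r=r(\xi,\omega)>0$,
$$\limsup_{t\to\infty}\frac1t\log\operatorname{diam}\varphi(t,0)(\xi+\mathbb B_0(r))\le-c\kappa,$$
$$\limsup_{t\to\infty}\frac1t\log\operatorname{diam}\varphi(t,0)(\xi+\mathbb B(r))\le-\nu\lambda_{\rm v}.$$

*Proof.* For large $\kappa$ set
$$m=\Big\lfloor\frac{c_*\kappa}{9\log\kappa}\Big\rfloor,\qquad t_j=\frac jm,\qquad L=\frac{\log\kappa}{60},\qquad\Gamma=mL\ge c\kappa .$$
Let $u=\varphi(\cdot,0)\xi$, $U_j=U(t_{j+1},t_j)$ and $I_j=\int_{t_j}^{t_{j+1}}\|u\|_*^2$. Define
$$D_j=(C_0+L\kappa^{1/15})I_j+L\,1_{\{\|U_j\|_0>\kappa^{-1/30}\}}.$$

*Step 1: one time step.* Let $u+v$ be any other solution, adapted or not. We claim that if $\|v(t_j)\|\le1$, then
$$\|v(t_{j+1})\|\le e^{D_j-L}\|v(t_j)\|+\|\bar v(t_j)\|.\tag{21}$$
If $I_j\le\kappa^{-1/15}$ and $\|U_j\|_0\le\kappa^{-1/30}$, this follows from (10), because for large $\kappa$
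$$\kappa^{-1/30}+C(\kappa^{-1/30}+2m^{-1/4})\le\kappa^{-1/60}=e^{-L}.$$
Otherwise $D_j-L\ge C_0I_j$, and (21) follows from (9).

*Step 2: sums of the $D_j$.* Let $\Delta_n=\sum_{n\le t_j<n+1}D_j$. Lemma 8 gives $\mathbb E\|U_j\|_0^2\le C/\kappa$. By Lemma 9 and the Markov property at integer times,
$$\mathbb E[\Delta_n\mid\mathcal F_n]\le C\kappa^{1/15+13/14}(\log\kappa)\,Y_n^2+C\Gamma\kappa^{-14/15}\le\varepsilon_\kappa\Gamma Y_n^2.$$
Here $\varepsilon_\kappa\to0$ as $\kappa\to\infty$, because $\frac1{15}+\frac{13}{14}=\frac{209}{210}<1$.

Put $\vartheta=\varepsilon_\kappa\Gamma/(1-e^{-\mu/2})$ and $X_n=\Delta_n+\vartheta(Y_{n+1}^2-Y_n^2)$. By (19), for large $\kappa$ and $\|\xi\|\le R$,
$$\mathbb E[X_n\mid\mathcal F_n]\le C\vartheta\le\Gamma/2,\qquad\sup_n\mathbb E(X_n^2+Y_n^4)\le C_{\kappa,R}.$$
The threshold for $\kappa$ does not depend on $R$. With the martingale $\mathsf M_n=\sum_{0\le i<n}(X_i-\mathbb E[X_i\mid\mathcal F_i])$, we have
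$$\sum_{n=i}^k\Delta_n\le\frac\Gamma2(k-i+1)+\vartheta Y_i^2+\mathsf M_{k+1}-\mathsf M_i.\tag{22}$$
Doob's inequality gives $\mathbb E\max_{n\le2^q}(\vartheta Y_n^2+|\mathsf M_n|)^2\le C_{\kappa,R}2^q$. Summing over $q$ with weights $2^{-4q/3}$,
$$\mathbb E\sup_n\,(1+n)^{-4/3}(\vartheta Y_n^2+|\mathsf M_n|)^2\le C_{\kappa,R}.\tag{23}$$

Let $\Lambda(\xi,\omega)\in[0,\infty]$ be the least constant such that
$$\sum_{i=j}^{k-1}(D_i-L)\le-\frac\Gamma2(t_k-t_j)+\Lambda(1+t_k)^{2/3}\qquad\text{for all }0\le j\le k.\tag{24}$$
Since $D_i\ge0$, we can bound $\sum D_i$ by extending it to whole unit intervals. Then (22) and (23) give $\mathbb E\Lambda^2\le C_{\kappa,R}$.

*Step 3: iteration.* Take $\kappa$ so large that $\Gamma/2>\nu\lambda_{\rm v}$. By (8), $\|\bar v(t)\|\le e^{-\nu\lambda_{\rm v}t}\|\bar v(0)\|$. As long as $\|v(t_j)\|\le1$ for all $j<k$, inequalities (21) and (24) give
$$\|v(t_k)\|\le e^{\Lambda(1+t_k)^{2/3}}\Big(e^{-\Gamma t_k/2}\|v(0)\|+C_\kappa e^{-\nu\lambda_{\rm v}t_k}\|\bar v(0)\|\Big).\tag{25}$$
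Define $r$ by
$$r^{-1}=(1+C_\kappa)\sup_{t\ge0}\exp\big(\Lambda(1+t)^{2/3}-\nu\lambda_{\rm v}t\big).$$
The moment bound on $\Lambda$ gives (20). If $\|v(0)\|\le r$, the right side of (25) is at most 1, so (25) holds for all $k$ by induction.

Between grid times use (9). By (24), $C_0I_k\le D_k\le L+\Lambda(1+t_{k+1})^{2/3}$, so this does not change the exponential rates. ∎

## 6. Global collapse

Proposition 10 does not by itself control the attractor. Its null set depends on $\xi$, so the attractor might still contain exceptional unstable trajectories. We exclude them by showing that, on rare events, the noise mixes arbitrarily fast while injecting little enstrophy.

**Lemma 11.** Fix $\kappa>0$. For all sufficiently small $\tau>0$,
$$\mathbb P\Big(\|U(\tau,0)\|_0\le\tfrac14,\ \ |Z_0|_{0,\tau}\le\tfrac14\tau^{-1/8}\Big)>0 .$$

*Proof.* All operators act on $H_0$.

*Step 1: a smoothing operator.* For small $\tau$, Lemma 5(b) gives $\mathbb P(|Z_0|_{0,\delta}\le1)\ge\frac12$ for all $\delta\le\tau$. The compact operators are separable in norm. By Lemma 5(a), there is therefore a deterministic compact operator $K$ with $\|K\|_0\le1$ and $\|K^*K\|_{\rm HS}\le C/\tau$, such that
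$$\mathbb P\big(\|U(\tau/3,0)-K\|_0\le\tfrac1{20},\ |Z_0|_{0,\tau/3}\le1\big)>0.\tag{26}$$

*Step 2: a mixing map with small displacement.* For a piecewise linear path $b:[0,T]\to\mathbb R^4$ with $b(0)=0$, let $\Xi_t^b$ be the flow of $\sum_{k\le4}\sigma_k\dot b^k$ on $\mathbb R^2\times[0,2\pi]$. It is smooth, fixes $z$, commutes with the periods and preserves horizontal area. Put
$$\mathcal T^b_t\xi=\xi\circ(\Xi^b_t)^{-1},\qquad\chi_t^b=\beta\big(y\circ(\Xi^b_t)^{-1}-y\big).$$
Then $\mathcal T_t^b$ is unitary on $H_0$ and $\|\chi_t^b\|=\beta\|y\circ\Xi_t^b-y\|$. For smooth $\xi\in H_0$, the function $w=\mathcal T_t^b\xi+\gamma\chi^b_t$ solves
$$\partial_tw=-\sum_{k\le4}(B_kw+\gamma g_k)\dot b^k,\qquad w(0)=\xi.\tag{27}$$

Make the same definitions for a standard Brownian motion $b$, using the Stratonovich flow. Its spatial derivatives, and those of its inverse, have all moments [K]. So (15) applies to smooth data, with $\nu=0$, $\kappa=1$ and only these four fields. The proof of (18) gives
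$$\mathbb E\|K\mathcal T_T^bK\|_0^2\le C\tau^{-2}e^{-c_*T}.$$
The Itô coefficients of the flow are bounded, so also
$$\mathbb E\sup_{t\le T}\|\chi^b_t\|^2\le C(T+T^2).$$
Take $T$ to be a large multiple of $\log(1/\tau)$. Then with positive probability,
$$\|K\mathcal T^b_TK\|_0<\tfrac1{20},\qquad\sup_{t\le T}\|\chi^b_t\|<C\log(1/\tau).\tag{28}$$

By the Wong–Zakai theorem for smooth flows [K, §5.7], the flows driven by piecewise linear interpolations of $b$ converge to the Stratonovich flow in probability, uniformly on compact sets of time and space. Along a subsequence, almost surely, the unitaries converge strongly and $\sup_t\|\chi_t\|$ converges. Since $K$ is compact, the operators $K\mathcal T_TK$ converge in norm. Hence (28) holds for some **deterministic piecewise linear** path $b$. Fix it.

*Step 3: realizing this map by the noise.* For $0<\delta<\tau/3$, replace $W^k(t)$ on $[0,\delta]$ by
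$$W^k(t)+\kappa^{-1/2}b^k(Tt/\delta),\qquad k\le4.$$
By the Cameron–Martin theorem, the shifted noise has a law equivalent to the original one.

Let $\hat w$ solve (3) with the shifted noise, $f=0$ and smooth initial value $\xi\in H_0$. Let $w_\delta(t)=w(Tt/\delta)$, with $w$ from (27). Then $\sup_{t\le\delta}\|w_\delta\|_V$ is finite and independent of $\delta$.

The difference $v=\hat w-w_\delta$ starts at zero and solves an equation of the form (3), driven by the unshifted noise. Its force is $-\nu Aw_\delta$, its additive coefficients are $B_kw_\delta+\gamma g_k$, and it has the extra drift
$$-\frac T\delta\sum_{k\le4}\dot b^k(Tt/\delta)\,B_kv .$$
This drift is skew-symmetric and drops out of (4). The force and the additive coefficients are bounded, in $V'$ and $\ell^2(H)$ respectively, uniformly in $\delta$. The proof of Lemma 5(b) therefore gives $|v|_{0,\delta}\to0$ in probability as $\delta\to0$.

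Let $\hat U$ and $\hat Z$ denote $U(\delta,0)$ and $Z_0$ for the shifted noise. Taking $\gamma=0$ shows that $\hat U\xi\to\mathcal T_T^b\xi$ in probability for a dense set of $\xi$. Since $\|\hat U\|_0\le1$ and $K$ is compact, $K\hat UK\to K\mathcal T_T^bK$ in norm, in probability. Taking $\xi=0$ and $\gamma=1$ shows that $|\hat Z|_{0,\delta}\to\sup_t\|\chi_t^b\|$ in probability. By (28) and equivalence of the laws, for some $\delta<\tau/3$,
$$\mathbb P\big(\|KU(\delta,0)K\|_0\le\tfrac1{10},\ |Z_0|_{0,\delta}\le C\log(1/\tau)\big)>0.\tag{29}$$

*Step 4: concatenation.* Split $[0,\tau]$ into consecutive intervals of lengths $\tau/3$, $\delta$, $\tau/3$ and $\tau/3-\delta$. On them impose, in order, the translates of the events (26), (29), (26) and $\{|Z|\le1\}$. These events are independent, so their intersection has positive probability.

On the intersection $\|U(\tau,0)\|_0\le\frac1{10}+\frac2{20}<\frac14$. By Lemma 4(i) and (ii), $|Z_0|_{0,\tau}\le C\log(1/\tau)$, which is at most $\frac14\tau^{-1/8}$ for small $\tau$. ∎

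### Proof of Theorem 2

Fix $\kappa\ge\kappa_0$.

**Contraction of a large ball.** Let $\tau$ be the reciprocal of a large integer, and put $R=\tau^{-1/8}$. On the event in Lemma 11, consider solutions starting in $\mathbb B_0(R)$.

We have $\int_0^\tau\|Z_0\|_*^2\le\tau^{1/2}R^2\le1$. So (7) gives $|u|_{0,\tau}\le CR$, and (6) gives $\|N(u)\|_{L^2(0,\tau;V')}\le C\tau^{1/4}R^2=C$. Thus, for small $\tau$,
$$\|u(\tau)\|\le R/4+R/4+C\le R.$$
Moreover $I\le C\tau^{1/4}$ in Lemma 6. So the difference of two such solutions satisfies
$$\|v(\tau)\|\le(\tfrac14+C\tau^{1/8})\|v(0)\|\le\tfrac12\|v(0)\|.$$
Hence, with positive probability, $\varphi(\tau,0)$ maps $\mathbb B_0(R)$ into itself with Lipschitz constant at most $\frac12$. The same holds independently on each interval $[j\tau,(j+1)\tau]$, because the constants do not depend on the phase of $p$.

**The attractor is a point.** Take $\tau$ so small that also $\mathbb P(R_0\le R)>0$, where $R_0$ is the absorbing radius of Section 3. By (20), choose an integer $n$ with
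$$\sup_{\xi\in\mathbb B_0(R)}\mathbb P\big(r(\xi,\cdot)<2^{-n}R\big)\le\tfrac12 .$$
Let $E\in\mathcal F_n$ be the event that $R_0\le R$ and that the event of Lemma 11 occurs on each of the $n/\tau$ intervals in $[0,n]$. By independence, $\mathbb P(E)>0$.

On $E$, the $\mathcal F_n$-measurable point $\xi=\varphi(n,0)0$ lies in $\mathbb B_0(R)$, and
$$\mathcal A(n)\subset\xi+\mathbb B_0(2^{-n}R).$$
The noise after time $n$ is independent of $\mathcal F_n$. Proposition 10 therefore gives
$$\mathbb P\big(\operatorname{diam}\mathcal A(k)\to0\text{ as }k\to\infty\big)\ge\tfrac12\mathbb P(E)>0.$$
But the sequence $\min(1,\operatorname{diam}\mathcal A(k))$, $k\in\mathbb Z$, is stationary and ergodic. By the ergodic theorem its expectation is zero. So $\mathcal A(k)$ is almost surely a point for every integer $k$. By invariance, $\mathcal A(t)=\{a(t)\}$ for all $t$.

**Rates.** The point $a(n)\in H_0$ is $\mathcal F_n$-measurable. Hence $r_n=r(a(n),\theta_n\omega)$ is almost surely positive, and its law does not depend on $n$. By property 3 of Theorem 1, for every $R>0$,
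$$\mathbb P\big(\varphi(n,0)\mathbb B(R)\subset a(n)+\mathbb B(r_n)\big)\to1 .$$
So almost surely this inclusion holds for some $n$. Proposition 10 and the invariance of $H_0$ give both upper bounds.

For the matching lower bound in $H$, take $\xi$ to be a vertical eigenfunction with eigenvalue $\lambda_{\rm v}$. By (8), $\|\varphi(t,0)\xi-a(t)\|\ge e^{-\nu\lambda_{\rm v}t}\|\xi\|$. ∎

## 7. Proof of Theorem 3

We force a Rossby wave at resonance, so that the response is close to an unstable Kolmogorov flow.

**A travelling wave.** Let $\kappa=0$, $\beta=\varepsilon$, $\nu=\varepsilon^2$ and $c_\varepsilon=-\varepsilon/n^2$. Let $\phi=\phi_{(n,0)}$, with vertical mean $\langle\phi\rangle>0$. Take
$$p=\operatorname{Re}\big(\alpha e^{in(x-c_\varepsilon t)}\big),\qquad\alpha=i\varepsilon n/\langle\phi\rangle.$$
The function $u_\varepsilon=\operatorname{Re}\big(f_\varepsilon(z)e^{in(x-c_\varepsilon t)}\big)$ solves (1) exactly when
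$$\Big(n^{-2}-A_n^{-1}-\frac{i\varepsilon}nA_n\Big)f_\varepsilon=-\alpha\phi,\qquad A_n=n^2-\partial_zF\partial_z,$$
with Neumann conditions.

Solve this in the eigenbasis of $A_n$. The constant component of $f_\varepsilon$ is 1. On the other components the multiplier has real part at least $n^{-2}-(n^2+\lambda_{\rm v})^{-1}>0$. Hence $\|f_\varepsilon-1\|_{H^1}=O(\varepsilon)$.

In the frame moving at speed $c_\varepsilon$, the equation is autonomous and $u_\varepsilon$ is an equilibrium. As $\varepsilon\to0$, it converges uniformly to $u_0=\cos nx$, and its stream function $\psi_\varepsilon$ converges uniformly to $-u_0/n^2$. The horizontal derivatives converge uniformly too.

The linearization is $\mathsf D_\varepsilon+\mathsf K_\varepsilon$, where
$$\mathsf D_\varepsilon v=-\varepsilon^2Av+c_\varepsilon v_x-J(\psi_\varepsilon,v),\qquad\mathsf K_\varepsilon v=-J(Gv,u_\varepsilon)-\varepsilon\partial_xGv .$$
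Both operators preserve the complex subspaces $E_j=\{e^{ijy}f(x,z)\}$. Fix $1\le j<n$.

**Instability at $\varepsilon=0$.** This is the classical continued fraction argument [MS, FSV]. The limiting operator is $v\mapsto J(u_0,(n^{-2}-A^{-1})v)$. Put
$$d_r=n^{-2}-(r^2n^2+j^2)^{-1},$$
so that $d_0<0<d_r$ for $r\ne0$. The function $v=\sum_r(w_r/d_r)e^{i(rnx+jy)}$ is an eigenfunction with eigenvalue $nj\lambda/2$ if $(w_r)$ is nonzero, decays geometrically, and satisfies
$$w_{r+1}-w_{r-1}=(\lambda/d_r)\,w_r .\tag{30}$$

For $\lambda>0$ and $r\ge1$, define $\rho_r$ by the continued fraction $\rho_r=1/(\lambda/d_r+\rho_{r+1})$. Its partial denominators lie in $[\lambda n^2,\lambda/d_1]$ and tend to $\lambda n^2$. So $\rho_r$ is continuous in $\lambda$, and $\lim_r\rho_r<1$.

Comparison with the 2-periodic fraction having denominators $\lambda/d_1$ and $\lambda n^2$ gives $\liminf_{\lambda\to0}\rho_1\ge n\sqrt{d_1}>0$. Also $\rho_1\le d_1/\lambda$. Hence $2|d_0|\rho_1=\lambda$ for some $\lambda>0$. Then
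$$w_0=1,\qquad w_r=-\rho_rw_{r-1},\qquad w_{-r}=(-1)^rw_r\qquad(r\ge1)$$
solves (30). So the limiting operator has an eigenvalue $\zeta_0>0$ in $E_j$.

**Persistence.** The operators $\mathsf D_\varepsilon$ generate contraction semigroups. They converge to the skew-adjoint operator $\mathsf D_0$ on smooth functions satisfying the Neumann conditions. These functions form a core for $\mathsf D_0$, since its flow preserves them. By the Trotter–Kato theorem, the resolvents converge strongly.

The $\mathsf K_\varepsilon$ are compact and converge in norm. Therefore
$$\mathsf T_\varepsilon(\zeta)=1-(\zeta-\mathsf D_\varepsilon)^{-1}\mathsf K_\varepsilon$$
converges in norm on $E_j$ to $\mathsf T_0(\zeta)$, locally uniformly in $\operatorname{Re}\zeta>0$.

By the analytic Fredholm theorem, $\mathsf T_0$ is invertible on a small circle around $\zeta_0$. So $\mathsf T_\varepsilon^{-1}$ is uniformly bounded on that circle for small $\varepsilon$. Suppose $\mathsf T_\varepsilon$ were invertible throughout the disc for a sequence $\varepsilon\to0$. The maximum principle would bound $\mathsf T_\varepsilon(\zeta_0)^{-1}$ uniformly, contradicting $\ker\mathsf T_0(\zeta_0)\ne0$. Thus, for small $\varepsilon$, the linearization has an eigenvalue with positive real part in each of $E_1,\dots,E_{n-1}$.

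**Conclusion.** Fix such an $\varepsilon$. The equation in the moving frame is semilinear parabolic, with a smooth nonlinearity $V\to H$ and compact resolvent. The unstable manifold theorem [BV, Ch. 5] provides a graph over a neighbourhood of zero in the unstable subspace, all of whose points lie on trajectories converging to $u_\varepsilon$ as $t\to-\infty$. By property 2 of Theorem 1, these points belong to $\mathcal A(0)$. The spectral projection is bounded on $H$, so the graph has Hausdorff dimension at least $n-1$.

Finally, let $T=2\pi n/\varepsilon$. Replacing $u(t),\nu,\beta,p(t)$ by $Tu(Tt),T\nu,T\beta,Tp(Tt)$ preserves the equation and the dimension. It turns the force into $p_0\sin(nx+2\pi t)$. ∎

**Remark.** Homogeneity enters Theorem 2 only through the four modes in Lemma 7 and the identity $\sum_kB_kg_k=0$. We make no claim about collapse for a general covariance satisfying (N).
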